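# Moderate deviations for Brox's diffusion by exponential martingales

Claude

*Autonomous unpublished manuscript*

We give a short proof of the quenched and annealed moderate deviation theorems of Hu and Shi for the diffusion in a Brownian potential. Both results are derived from one application of Itô's formula to the Riccati equation for the hitting times, with three elementary test functions. The argument also removes the upper restrictions on the size of the deviation, other than that it be sublinear in time.

**1. Introduction.** Take a two-sided Brownian motion $(W(x),\,x\in\mathbb R)$ with $W(0)=0$. Given $W$, let $X$ be the diffusion with generator

$$\frac12e^{W(x)}\frac{d}{dx}\Big(e^{-W(x)}\frac{d}{dx}\Big).$$

We write $P$ and $E$ for probability and expectation over the potential. The quenched law of $X$ started at $a$ is $\mathbf P_{a,\omega}$, with expectation $\mathbf E_{a,\omega}$. We put $\mathbf P_\omega=\mathbf P_{0,\omega}$, and $\mathbb P=P(d\omega)\otimes\mathbf P_\omega$ is the annealed law. The notation $x\ll y$, or $y\gg x$, means $x/y\to0$.

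Brox [3] showed that $X(t)$ is typically of order $\log^2t$, and Taleb [16] obtained the large deviations at distances of order $t$. For Sinai's walk, quenched estimates at intermediate distances are due to Comets and Popov [7, 8]. For the diffusion, Hu and Shi [12] found the quenched and annealed rates, extending an annealed estimate of [11]. We prove their two theorems in the following form.

THEOREM 1.1. *For $P$-almost every potential,*

$$\frac{2\log(t/v)}{v}\log\mathbf P_\omega\{X(t)>v\}\to-1\tag{1.1}$$

*as $t\to\infty$ with $(\log^2t)\log\log\log t\ll v\ll t$. One may replace $X(t)$ by $\sup_{0\le s\le t}X(s)$.*

THEOREM 1.2. *As $t\to\infty$ with $\log^2t\ll v\ll t$,*

$$\frac{\log^2(t/v)}{v}\log\mathbb P\{X(t)>v\}\to-\frac{\pi^2}{8}.\tag{1.2}$$

*One may replace $X(t)$ by $\sup_{0\le s\le t}X(s)$.*

In [12], Theorem 1.1 carries the additional hypothesis $\log\log t=o(\log(t/v))$. Theorem 1.2 is proved there when $\log v=o(\log t)$, in which case $\log(t/v)\sim\log t$. The statements above therefore contain those of [12].

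The proof in [12] consists of three separate arguments. The quenched result combines Kotani's lemma with almost sure estimates for Brownian local times. The annealed upper bound comes from an identity in law for occupation times, obtained through the Ray–Knight theorem, Lamperti's representation and a skew product of Bessel processes; Faraud [10] later applied this identity to drifted potentials. The annealed lower bound is a study of valleys. Of these ingredients we keep only Kotani's lemma, whose short proof is included.

The idea is as follows. The Laplace exponent of a hitting time, at parameter $\frac12e^{-h}$, is an additive functional of a diffusion $Z$ driven by $W$. For large $h$, this diffusion resembles $-W/h$ reflected at $0$ and $1$, and the exponent resembles $h$ times the total push at $0$. The typical push over a length $v$ is $v/(2h^2)$, which suggests (1.1). Avoiding $0$ has probability about $\exp(-\pi^2v/(8h^2))$, which suggests (1.2). We do not need to justify this approximation, because the test functions it suggests can be applied directly to $Z$. A linear function gives Theorem 1.1, and a tangent and a cotangent give the two halves of Theorem 1.2.

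Several of these ideas are borrowed. Kotani's lemma appears in Kawazu and Tanaka [14] and is central to [16]. The reduction to hitting times, and the use of Chebyshev's inequality and of the Borel–Cantelli lemma along a grid, follow [12]. Holding the particle behind a barrier goes back to [3]. The Riccati diffusion is well known in the theory of disordered chains, see [2, 6], and Collin, Giacomin and Hu [4, 5] compare it, or its discrete analogue, with a reflected process in their study of the random field Ising chain. Bounding exponential moments by test functions is a classical device, in the spirit of Donsker and Varadhan [9]. What we add is the use of this device on the Riccati diffusion to obtain all the estimates, including the passage from the maximum to the endpoint in the annealed case.

Section 2 contains the martingale identity and the resulting bound on exponential moments. Theorems 1.1 and 1.2 are proved in Sections 3 and 4, respectively.

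Throughout, $H(b)=\inf\{s\ge0:X(s)=b\}$ and

$$\ell=\log(t/v),\qquad \ell'=\ell+3\log\ell .$$

Under the hypotheses of either theorem, $\ell\to\infty$, $\ell'\sim\ell$, $\ell\le\log t$ and $v/\ell^2\to\infty$.

**2. Preliminaries on hitting times.** Besides basic stochastic calculus, we use two textbook facts about one-dimensional diffusions. For the first, see [13], Section 4.6; for both, see [1], Chapter II.

FACT 2.1. *Fix the potential and $\lambda>0$. The equation*

$$(e^{-W}u')'=2\lambda e^{-W}u\tag{2.1}$$

*has a positive increasing solution $u$ and a positive decreasing solution $\widetilde u$ such that, for $a\le b$,*

$$\mathbf E_{a,\omega}e^{-\lambda H(b)}=\frac{u(a)}{u(b)},\qquad \mathbf E_{b,\omega}e^{-\lambda H(a)}=\frac{\widetilde u(b)}{\widetilde u(a)}.$$

*Here a solution is a $C^1$ function $u$ for which $e^{-W}u'$ is also $C^1$.*

FACT 2.2. *Consider a diffusion on $\mathbb R$ with constant variance $\sigma^2>0$ and smooth drift $b$. If $z\mapsto\exp(2\sigma^{-2}\int_0^zb)$ is integrable, then after normalization it is the density of the unique invariant probability measure.*

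For $h>0$ and $a,b\in\mathbb R$, set

$$\Lambda_h(a,b)=-\log\mathbf E_{a,\omega}\exp\big(-\tfrac12e^{-h}H(b)\big).$$

This quantity is nonnegative and nonincreasing in $h$. By the strong Markov property, $\Lambda_h(a,c)=\Lambda_h(a,b)+\Lambda_h(b,c)$ when $b$ lies between $a$ and $c$. Since $W(v-\cdot)-W(v)$ is a two-sided Brownian motion, $\Lambda_h(v,0)$ has the same law as $\Lambda_h(0,v)$.

Any random variable $H\ge0$ satisfies $e^{-\lambda H}-e^{-\lambda t}\le\mathbf 1_{\{H\le t\}}\le e^{\lambda t-\lambda H}$. We use $\lambda=\frac12e^{-\ell}$ on the left and $\lambda=\frac12e^{-\ell'}$ on the right, and get

$$e^{-\Lambda_\ell(a,b)}-e^{-v/2}\le\mathbf P_{a,\omega}\{H(b)\le t\}\le\exp\Big(\frac{v}{\ell^3}-\Lambda_{\ell'}(a,b)\Big).\tag{2.2}$$

Moreover, for $w>v>0$, the strong Markov property at $H(w)$ gives

$$\begin{aligned}\mathbf P_\omega\{H(w)\le t\}\,\mathbf P_{w,\omega}\{H(v)>t\}&\le\mathbf P_\omega\{X(t)>v\}\\&\le\mathbf P_\omega\Big\{\sup_{0\le s\le t}X(s)>v\Big\}\le\mathbf P_\omega\{H(v)\le t\}.\end{aligned}\tag{2.3}$$

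We shall estimate the two outer members of (2.3), so the endpoint and the maximum are treated together.

The next statement is Kotani's lemma in logarithmic coordinates. Let $\mathcal F_x=\sigma(W(y),\,y\le x)$ for $x\ge0$.

LEMMA 2.3. *For each $h>0$, there is an $(\mathcal F_x)$-adapted process $Z=Z_h$ such that*

$$h\,dZ=-dW+\big(e^{-hZ}-e^{h(Z-1)}\big)\,dx,\qquad \Lambda_h(0,v)=\int_0^ve^{-hZ(x)}\,dx\quad(v\ge0).\tag{2.4}$$

*Furthermore, $P\{Z(0)\ge\frac12\}=\frac12$, and $\sup_{h\ge c+1}Ee^{c|Z(0)|}<\infty$ for every $c>0$.*

PROOF. Take $u$ from Fact 2.1 with $2\lambda=e^{-h}$. The function $e^{-W}u'$ is nonnegative and strictly increasing on $\mathbb R$, so $u'>0$. Define $Z=h^{-1}\log(u/u')$. By (2.1), the function $hZ+W=\log u-\log(e^{-W}u')$ has derivative $u'/u-e^{-h}u/u'$. This is the first equation in (2.4). The second follows from $\Lambda_h(0,v)=\log u(v)-\log u(0)$.

Since $e^{-hZ(x)}=\lim_{s\downarrow0}\Lambda_h(x-s,x)/s$, the variable $Z(x)$ is a functional of $(W(x-y)-W(x),\,y\ge0)$, the same functional for every $x$. Thus $Z$ is adapted and stationary. By Fact 2.2, the density of $Z(0)$ is proportional to

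$$\exp\big(-2e^{-hz}-2e^{h(z-1)}\big).$$

This function is symmetric about $\frac12$. It is at least $e^{-4}$ on $[0,1]$, and at most $e^{-h\operatorname{dist}(z,[0,1])}$ everywhere. The last two assertions follow. □

Now let $\theta\in\mathbb R$, let $\phi:\mathbb R\to\mathbb R$ be bounded, Lipschitz and piecewise $C^1$, and put $g(z)=\int_0^z\phi$. Because $\phi$ is bounded,

$$M(v)=\exp\Big(-\frac1h\int_0^v\phi(Z)\,dW-\frac1{2h^2}\int_0^v\phi(Z)^2\,dx\Big)$$

is an $(\mathcal F_v)$-martingale with $M(0)=1$. Itô's formula applies to $g(Z)$, as $g'$ is Lipschitz ([15], Section VI.1). Together with (2.4), it gives the identity on which the paper rests:

$$\frac\theta h\Lambda_h(0,v)=g(Z(0))-g(Z(v))+\log M(v)+\frac1{h^2}\int_0^vR(Z(x))\,dx,\tag{2.5}$$

where

$$R(z)=\tfrac12\big(\phi'(z)+\phi(z)^2\big)+he^{-hz}\big(\phi(z)+\theta\big)-he^{h(z-1)}\phi(z).\tag{2.6}$$

LEMMA 2.4. *Let $\theta,\gamma\in\mathbb R$, and suppose that some $\phi\in C^1[0,1]$ satisfies*

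$$\phi(0)+\theta<0,\qquad\phi(1)>0,\qquad\phi'+\phi^2<2\gamma\ \text{ on }[0,1].$$

*Then there are constants $C$ and $h_0$ such that*

$$E\exp\Big(\frac\theta h\Lambda_h(0,v)\Big)\le C\exp\Big(\frac{\gamma v}{h^2}\Big),\qquad h\ge h_0,\ v>0.$$

PROOF. Extend $\phi$ to a $C^1$ function on $\mathbb R$ which is a negative constant near $-\infty$ and a positive constant near $+\infty$, keeping $\phi+\theta<0$ on $(-\infty,0]$ and $\phi>0$ on $[1,\infty)$. Then $g$ is bounded below and $g(z)\le c|z|$ for some $c>0$. Also, for some $\delta>0$,

$$\phi+\theta\le-\delta\ \text{ on }(-\infty,\delta],\qquad\phi\ge\delta\ \text{ on }[1-\delta,\infty).$$

Consequently, each of the last two terms of (2.6), taken with its sign, is bounded above by $O(he^{-\delta h})$ uniformly on $\mathbb R$. Outside $[0,1]$, one of them is at most $-\delta h$. The first term of (2.6) is bounded, and its maximum over $[0,1]$ is less than $\gamma$. Hence $R\le\gamma$ on $\mathbb R$ for all large $h$. By (2.5),

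$$E\exp\Big(\frac\theta h\Lambda_h(0,v)\Big)\le e^{\gamma v/h^2-\inf g}\,E\big[e^{c|Z(0)|}M(v)\big]=e^{\gamma v/h^2-\inf g}\,Ee^{c|Z(0)|},$$

and the last expectation is bounded by Lemma 2.3. □

**3. The quenched case: proof of Theorem 1.1.** A linear test function gives a uniform law of large numbers for $\Lambda_h$.

LEMMA 3.1. *For $P$-almost every potential,*

$$\Lambda_h(0,v)\sim\frac v{2h}\quad\text{and}\quad\Lambda_h(v,0)\sim\frac v{2h}$$

*as $h\to\infty$ with $v\gg h^2\log\log h$.*

PROOF. For $0<|\theta|<1$, let $\phi(z)=\theta(z-1)+\theta^2(2z-1)$. Then $\phi(0)+\theta=-\theta^2$ and $\phi(1)=\theta^2$. On $[0,1]$ we have $|\phi|<2|\theta|$, so $\phi'+\phi^2<\theta+6\theta^2$. Lemma 2.4 therefore holds with $\gamma=\theta/2+3\theta^2$. Fix $\varepsilon\in(0,\frac12)$ and put $c=\varepsilon^2/12$. Chebyshev's inequality with $\theta=\pm\varepsilon/6$ shows that, for large $h$ and all $v>0$,

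$$P\Big\{\Big|\frac hv\Lambda_h(0,v)-\frac12\Big|>\varepsilon\Big\}\le C\exp\Big(-\frac{cv}{h^2}\Big).\tag{3.1}$$

Let $r=1+\varepsilon$. Call $(h,v)=(r^j,r^{2j+n})$ a grid point if $j\ge j_0$ and $n\ge0$ are integers with $cr^n\ge4\log j$, where $j_0$ is a large constant. At a grid point, the bound in (3.1) is at most $Cj^{-2}e^{-cr^n/2}$, which is summable over $(j,n)$. So, almost surely, the event in (3.1) occurs at only finitely many grid points.

For general $(h,v)$, choose integers $i,j$ with $r^j\le h<r^{j+1}$ and $r^i\le v<r^{i+1}$. By monotonicity,

$$\Lambda_{r^{j+1}}(0,r^i)\le\Lambda_h(0,v)\le\Lambda_{r^j}(0,r^{i+1}).$$

If $h\to\infty$ with $v\gg h^2\log\log h$, then $j\to\infty$ and $r^{i-2j}\gg\log j$. Thus $(r^{j+1},r^i)$ and $(r^j,r^{i+1})$ are eventually grid points outside the finite exceptional set, and

$$(1-2\varepsilon)r^{-2}\le\frac{2h}v\Lambda_h(0,v)\le(1+2\varepsilon)r^2.$$

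Letting $\varepsilon\to0$ along a sequence proves the first assertion. The second has the same proof, since $\Lambda_h(v,0)$ also satisfies (3.1) and has the same monotonicity in $h$ and $v$. □

PROOF OF THEOREM 1.1. Fix a potential for which Lemma 3.1 holds. Since $\ell'\sim\ell\le\log t$, the lemma applies with $h=\ell$ and with $h=\ell'$. By (2.2),

$$\log\mathbf P_\omega\{H(v)\le t\}\le\frac v{\ell^3}-\Lambda_{\ell'}(0,v)=-(1+o(1))\frac v{2\ell}.$$

In view of (2.3), this is the upper bound.

For the lower bound, fix $\varepsilon>0$ and let $w=(1+\varepsilon)v$. Again by (2.2),

$$\mathbf P_\omega\{H(w)\le t\}\ge e^{-\Lambda_\ell(0,w)}-e^{-v/2}=\exp\Big(-(1+\varepsilon+o(1))\frac v{2\ell}\Big).$$

On the other hand, $\Lambda_{\ell'}(w,v)=\Lambda_{\ell'}(w,0)-\Lambda_{\ell'}(v,0)\sim\varepsilon v/(2\ell)$, so (2.2) gives $\mathbf P_{w,\omega}\{H(v)\le t\}\to0$. Insert these two estimates in (2.3) and let $\varepsilon\to0$. □

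**4. The annealed case: proof of Theorem 1.2.** Both bounds use solutions of $\phi'+\phi^2=-k^2$, with $k$ approaching $\pi/2$ from below and from above, respectively.

4.1. *The upper bound.* Let $\gamma>-\pi^2/8$, and choose $0<k<a<\pi/2$ with $-k^2<2\gamma$. The function $\phi(z)=k\tan(a-kz)$ satisfies the hypotheses of Lemma 2.4 with $\theta=-1-k\tan a$. Once $\ell'\ge|\theta|$, we have $-\Lambda_{\ell'}\le(\theta/\ell')\Lambda_{\ell'}$. So, by (2.2) and Lemma 2.4,

$$\mathbb P\{H(v)\le t\}\le e^{v/\ell^3}\,Ee^{-\Lambda_{\ell'}(0,v)}\le C\exp\Big(\frac v{\ell^3}+\frac{\gamma v}{\ell'^2}\Big)=\exp\Big((\gamma+o(1))\frac v{\ell^2}\Big).$$

Letting $\gamma\downarrow-\pi^2/8$ and using (2.3) proves the upper bound in Theorem 1.2. □

4.2. *The lower bound.* We ask the potential to drop just beyond $v$, so that the particle cannot come back. Put $L=\log^2t$ and $w=v+3L$, so that $w\sim v$, and let

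$$F=\big\{W(r)-W(s)\ge\log t\ \text{ for all }r\in[v,v+L],\ s\in[v+2L,w]\big\}.$$

By Brownian scaling, $P(F)$ is a positive constant, independent of $t$ and $v$.

LEMMA 4.1. *For large $t$, we have $\mathbf P_{w,\omega}\{H(v)>t\}\ge\frac12$ on $F$.*

PROOF. Take $\widetilde u$ from Fact 2.1 with $\lambda=1/t$. For $r<w$, integrating (2.1) over $[r,w]$ and using that $\widetilde u$ decreases, we find

$$-e^{-W(r)}\widetilde u'(r)\ge\frac2t\,\widetilde u(w)\int_r^we^{-W(s)}\,ds.$$

A second integration shows that, on $F$,

$$\frac{\widetilde u(v)}{\widetilde u(w)}\ge\frac2t\iint_{v<r<s<w}e^{W(r)-W(s)}\,dr\,ds\ge2L^2.$$

Hence $\mathbf P_{w,\omega}\{H(v)\le t\}\le e\,\mathbf E_{w,\omega}e^{-H(v)/t}\le e/(2L^2)$. □

It remains to estimate $e^{-\Lambda_\ell(0,w)}$ on $F$. The change of measure used for this purpose tilts the potential downward, which can only make $F$ more likely.

LEMMA 4.2. *For every $k>\pi/2$,*

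$$E\big[e^{-\Lambda_\ell(0,w)}\mathbf 1_F\big]\ge\exp\Big(-\Big(\frac{k^2}2+o(1)\Big)\frac v{\ell^2}\Big).$$

PROOF. Define $\delta\in(0,\frac12)$ by $k(1-2\delta)=\pi/2$. We use (2.5) on $[0,w]$, with $h=\ell$, $\theta=-h$ and

$$\phi(z)=\begin{cases}h,&z\le\delta,\\ \min\{h,\ k\cot(k(z-\delta))\},&\delta<z<1-\delta,\\ 0,&z\ge1-\delta.\end{cases}$$

This function is Lipschitz and piecewise $C^1$, and $0\le\phi\le h$. Away from its two corners, $\phi'+\phi^2\ge-k^2$. The second term of (2.6) vanishes for $z\le\delta$, and the third vanishes for $z\ge1-\delta$. Therefore

$$R\ge-\frac{k^2}2-2h^2e^{-\delta h}=-\frac{k^2}2-o(1).$$

On the event $A=\{Z(0)\ge\frac12\}$, we have $g(Z(w))-g(Z(0))\le\int_{1/2}^\infty\phi\le\log\sqrt2$. Let $Q$ be the probability measure with density $M(w)$ with respect to $P$. Then (2.5) yields

$$E\big[e^{-\Lambda_\ell(0,w)}\mathbf 1_F\big]\ge\frac{Q(A\cap F)}{\sqrt2}\exp\Big(-\Big(\frac{k^2}2+o(1)\Big)\frac w{\ell^2}\Big).\tag{4.1}$$

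The measures $Q$ and $P$ agree on $\mathcal F_0$, which contains $A$. By Girsanov's theorem,

$$\widetilde W(x)=W(x)+\frac1h\int_0^x\phi(Z(y))\,dy,\qquad0\le x\le w,$$

is under $Q$ a Brownian motion independent of $\mathcal F_0$. Since $\phi\ge0$, we have $W(r)-W(s)\ge\widetilde W(r)-\widetilde W(s)$ for $r<s$. Thus $F$ contains the event defined in the same way from $\widetilde W$, and

$$Q(A\cap F)\ge P(A)P(F)=\tfrac12P(F).$$

The lemma follows from (4.1), because $w\sim v$ and $v/\ell^2\to\infty$. □

PROOF OF THEOREM 1.2: THE LOWER BOUND. Integrate the first inequality of (2.3) over $F$, and apply Lemma 4.1, then (2.2), then Lemma 4.2. For every $k>\pi/2$,

$$\mathbb P\{X(t)>v\}\ge\tfrac12E\big[e^{-\Lambda_\ell(0,w)}\mathbf 1_F\big]-e^{-v/2}\ge\exp\Big(-\Big(\frac{k^2}2+o(1)\Big)\frac v{\ell^2}\Big).$$

Letting $k\downarrow\pi/2$ completes the proof. □
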